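\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\let\rho=\varrho
\let\epsilon=\varepsilon
\def\D{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calK{\mathcal{K}}
\def\calQ{\mathcal{Q}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\def\sfc{\mathsf{c}}
\def\sg{\mathsf{g}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The Mixing Exponent of Glauber Dynamics for Colouring Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Glauber dynamics on the proper $q$-colourings of the complete
$b$-ary tree with $n$ vertices, where $b$ is large and
$3\leq q\leq(1-\gamma)b/\ln b$ for a constant $\gamma>0$. We give an explicit
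number $\alpha(q,b)$, together with upper and lower bounds on the mixing time
of the form $n^{\alpha\pm\Delta}$, where $\Delta$ is exponentially small
in $b/q$. We also find the largest exponent over all trees of maximum
degree $b+1$, to within $O(1/\log b)$. To that accuracy it is $\alpha$ when
$q\geq4$ and $\alpha+1$ when $q=3$.
\end{abstract}

\section{Introduction}

This paper determines, with an exponentially small error, the exponent of the
mixing time of Glauber dynamics for colouring a regular tree with few colours.
Goldberg, Jerrum and Karpinski~\cite{GJK} showed that, for
$3\leq q\leq b/(2\ln b)$, the mixing time on the complete $b$-ary tree lies
between $n^{\Omega(b/(q\log b))}$ and $n^{O(b/\log b)}$. We replace both
exponents by
$$\alpha=\frac{b\ln\frac{q-1}{q-2}+\ln\Lambda}{\ln b},$$
where $\Lambda$ is the root of an explicit equation depending on $q$ and $b$.
For each $\gamma\in(0,1)$ and all large $b$, the error in the exponent is
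$O(e^{-\gamma b/4q})$ throughout the range $3\leq q\leq(1-\gamma)b/\ln b$. For
three colours, the case raised by Hayes, Vera and Vigoda~\cite{HVV}, the error
is $O(b^42^{-b/3})$.

We then drop the assumption that the tree is complete. If $q\geq4$, no tree
of maximum degree $b+1$ has an exponent greater than $\alpha+O(1/\log b)$. If
$q=3$ this is false, and the worst exponent is $\alpha+1+O(1/\log b)$.

\section{Previous work}

Polynomial mixing of Glauber dynamics on trees goes back to Berger, Kenyon,
Mossel and Peres~\cite{BKMP}. For colourings of the complete tree, Martinelli,
Sinclair and Weitz~\cite{MSW} proved $O(n\log n)$ mixing when $q\geq b+3$.
Sly and Zhang~\cite{SZ} extended this, for free boundary conditions and
large~$q$, to $b\leq q(\ln q+\ln\ln q+c)$ with $c<1-\ln2$.

For fewer colours, Lucier and Molloy~\cite{LM} showed that the exponent for the
complete tree is $\Theta(1+b/(q\log b))$. They proved the corresponding upper
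bound for all trees of bounded degree when $q\geq4$, and Lucier, Molloy and
Peres~\cite{LMP} added the case $q=3$. These results fix the exponent up to a
constant factor.

The closest earlier work is that of Tetali, Vera, Vigoda and Yang~\cite{TVVY}.
For $q=Cb/\ln b$ with a constant $C<1$, they showed that the exponent for the
complete tree is $1/C+O(\ln\ln b/\ln b)$. In this regime our error is a
negative power of~$b$. For smaller~$q$, their Theorem~2 places the exponent
between $b/(q\ln b)$ and $b/(q\ln b)+1+o(1)$. The upper bound in that
statement needs a restriction on~$q$: Theorem~\ref{thm:lower} below exceeds it
when $q=o(\sqrt{b/\ln b})$. For example, the leading term for $q=3$ is
$b\ln2/\ln b$ and not $b/(3\ln b)$.

Three colours are already known to be exceptional on a path, where Dyer,
Goldberg and Jerrum~\cite{DGJ} found mixing time $\Theta(n^3\log n)$. The sums
that define $\Lambda$ are sums of reciprocals of Stern--Brocot denominators.
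They are familiar as partition functions of Knauf's number-theoretic spin
chain~\cite{Knauf,FKO}.

\section{Proof techniques}

The upper bound comes from a flow and the lower bound from a test function.
Both are guided by the following picture. As in~\cite{GJK}, the colour of a
typical vertex is forced by the leaves below it. For the vertex to pass from
being forced to~$a$ to being forced to~$c$, four things happen in turn. The
number of children coloured~$c$ falls to one; that last child loses
colour~$c$; a first child acquires colour~$a$; and the number of children
coloured~$a$ rises to its usual value. These stages act as resistors in series.

Suppose that the rest of the tree gives weights $s$ and $t$ to the colours $a$
and~$c$. The child that moves in the second stage then sees weights $s$ and
$s+t$, since it frees its parent by moving. The child in the third stage sees
weights $s+t$ and~$t$. This is the Stern--Brocot recurrence. The lower bound
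shows that configurations in which two rare events occur together provide no
significant short cut.

We pass from flows to mixing times by a recursion over blocks, as
in~\cite{BKMP,LM}, and by decomposing entropy along the tree, as
in~\cite{MSW04}. For arbitrary trees we use a reduction to stars, in the
spirit of~\cite{LM,TVVY}. The idea of giving different weights to subtrees of
different sizes is from~\cite{LM,LMP}.

\section{The problem}

Let $q\geq3$ and $b\geq2$. Let $T$ be a rooted tree with $n\geq2$ vertices,
and let $T_v$ be the subtree rooted at~$v$. A vertex is \emph{internal} if it
has children and is a \emph{leaf} otherwise. In a complete tree, the
\emph{height} $h(v)$ is the distance from $v$ to the leaves below it, and $H$
is the height of the root. Thus $b^H\leq n\leq2b^H$.

All colourings are proper and use the colours $0,\ldots,q-1$. Write $x^{v,c}$
for the result of giving $v$ the colour~$c$ in the colouring~$x$. If the
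result is proper, we call this a \emph{move} at~$v$. A step of the Metropolis
Glauber dynamics picks a uniformly random pair $(v,c)$ and makes the move if
it can. The stationary distribution is uniform. The mixing time $\tau$ is the
number of steps needed to come within variation distance $1/(2e)$ of it from
the worst initial colouring.

Define functions of $s,t>0$ by
\begin{equation}\label{eq:R}
R_0(s,t)=\frac1s+\frac1t,\qquad R_{j+1}(s,t)=R_j(s,s+t)+R_j(s+t,t).
\end{equation}
Let $Z_j=R_j(1,1)$, a sequence that begins $2,3,\frac{13}3,\frac{92}{15}$. For
$\eta>0$, let $\Lambda(\eta)$ be the positive solution of
\begin{equation}\label{eq:Lambda}
\eta\sum_{j\geq0}Z_j\,\Lambda^{-j-1}=1.
\end{equation}
Put
$$\theta=\left(\frac{q-1}{q-2}\right)^{b},\qquad d=\frac b{q-1},\qquad
\epsilon=\sum_{1\leq j\leq d}\frac{(q-2)^j}{\binom{b-1}j},\qquad
\alpha=\log_b\big(\theta\Lambda(\epsilon)\big).$$
The error is measured by $\delta=d^3(b/\theta)^{1/3}$. Our hypothesis for
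complete trees is
\begin{equation}\label{eq:assumption}
3\leq q\leq b\quad\mbox{and}\quad\delta\leq\delta_0,
\end{equation}
where $\delta_0>0$ is a sufficiently small absolute constant. If
$3\leq q\leq(1-\gamma)b/\ln b$, then $\theta\geq e^d$ gives
$\delta\leq d^3e^{-\gamma d/3}$. So (\ref{eq:assumption}) holds in this range
once $b$ is large in terms of~$\gamma$. In particular, it holds for all but
finitely many of the pairs $(q,b)$ considered in~\cite{GJK}.

In the three theorems, $C$ and $K$ are absolute constants, and the constants
hidden by $O()$ and $\Omega()$ depend only on $q$ and~$b$.

\begin{theorem}\label{thm:upper}
If (\ref{eq:assumption}) holds, then the complete $b$-ary tree has
$$\tau=O\big(n^{\alpha+C\delta/\ln b}\big).$$
\end{theorem}

\begin{theorem}\label{thm:lower}
If (\ref{eq:assumption}) holds, then the complete $b$-ary tree has
$$\tau=\Omega\big(n^{\alpha-C\delta/\ln b}\big).$$
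\end{theorem}

\begin{theorem}\label{thm:all}
Let $q\geq3$ and $b\geq2$ be arbitrary, and let
$\alpha^*=\max\{1,\log_b(K\theta)\}$. Every tree of maximum degree at most
$b+1$ has
$$\tau=O\big(n^{\alpha^*}\log n\big)\ \mbox{ if $q\geq4$},\qquad
\tau=O\big(n^{\alpha^*+1}\log n\big)\ \mbox{ if $q=3$}.$$
If $q=3$ and $b\geq4$, there are arbitrarily large trees of maximum degree
$b+1$ with $\tau=\Omega\big(n^{1+\log_b(\theta/(2e))}\big)$.
\end{theorem}

Under (\ref{eq:assumption}), the next section gives
$4/3\leq\Lambda(\epsilon)\leq8/5$, so $\alpha^*=\alpha+O(1/\log b)$. The
theorems also hold for heat-bath dynamics, whose Dirichlet form is within a
factor~$q$ of the Metropolis one.

Two natural statements remain unproved. We do not show that, for fixed $q$
and~$b$, the mixing time of the complete tree is within a constant factor of
a single power of~$n$. Nor do we show that for $q\geq4$ the complete tree has
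exactly the largest exponent.

From now on $k=q-1$ and $\lambda=b/\theta$. The letter $C$ denotes an absolute
constant and $C_*$ denotes a constant depending only on $q$ and~$b$. Both may
change from line to line.

\section{Bounds on $\Lambda$ and $\epsilon$}

We collect here the estimates shared by the proofs of
Theorems~\ref{thm:upper} and~\ref{thm:lower}. By induction, $R_j$ is symmetric
and is a sum of terms $1/(ms+m't)$ with $m,m'\geq0$. So it is homogeneous of
degree~$-1$ and decreases in each argument.

\begin{lemma}\label{lem:Lambda}
We have $\frac43Z_j\leq Z_{j+1}\leq\frac32Z_j$, and
$\Lambda_0=\lim Z_j^{1/j}\in[\frac43,\frac32]$ exists.
Equation~(\ref{eq:Lambda}) has a unique positive solution, and
$\Lambda_0+\eta\leq\Lambda(\eta)\leq\Lambda_0+6\eta$. Moreover,
$\Lambda(\eta)$ increases with~$\eta$ and $\Lambda(\eta)/\eta$ decreases.
\end{lemma}

\begin{proof}
Define $Q_j$ by the recurrence in~(\ref{eq:R}), starting from $Q_0=2/(s+t)$.
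Since $R_1=R_0+Q_0$, we have $Z_j=2+\sum_{i<j}Q_i(1,1)$. Also
$$\frac{Q_1}{Q_0}=\frac{3(s+t)^2}{(2s+t)(s+2t)}\in\left[\frac43,\frac32\right],$$
and the recurrence carries these bounds to every $Q_{i+1}/Q_i$. Hence
$Z_{j+1}-3$ lies between $\frac43(Z_j-2)$ and $\frac32(Z_j-2)$, which gives
the first claim.

Monotonicity and homogeneity give $R_j\leq Z_jR_0$ and
$Q_j\geq\frac12Q_j(1,1)Q_0$. So $Z_j$ is submultiplicative and
$\frac12Q_j(1,1)$ is supermultiplicative. Therefore $\Lambda_0$ exists and
$Z_j\geq\Lambda_0^j$. Since $Q_j(1,1)\leq Z_{j+1}$, we also get
$Q_j(1,1)\leq2\Lambda_0^j$, and summing gives $Z_j\leq6\Lambda_0^j$. Thus the
series in~(\ref{eq:Lambda}) converges exactly when $\Lambda>\Lambda_0$. There
it is continuous, decreasing, and between $1/(\Lambda-\Lambda_0)$ and
$6/(\Lambda-\Lambda_0)$. The remaining claims follow, the last one because
$\Lambda(\eta)/\eta=\sum_jZ_j\Lambda(\eta)^{-j}$.
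\end{proof}

Let $p_j=\Pr(\mathrm{Bin}(b-1,1/k)=j)$. Then
\begin{equation}\label{eq:p0}
\epsilon=\sum_{1\leq j\leq d}\frac{p_0}{p_j}\qquad\mbox{and}\qquad
bp_0=\frac k{k-1}\lambda\leq2\lambda.
\end{equation}

\begin{lemma}\label{lem:bin}
Suppose (\ref{eq:assumption}) holds. Then $d\geq200$,
$p_0\leq p_1\leq\cdots\leq p_{\lfloor d\rfloor}$,
$p_{\lfloor d\rfloor}\geq1/b$, $p_1\leq2dp_0$ and
$1/(2d)\leq\epsilon\leq3/d$.
\end{lemma}

\begin{proof}
Since $d\geq1$, we have $4^d\geq\theta\geq1/\lambda\geq\delta_0^{-3}$, so $d$
is large. The ratio $p_j/p_{j-1}=(b-j)/(j(k-1))$ is at least~$1$ exactly when
$j\leq d$. So $p_{\lfloor d\rfloor}$ is the largest of the $b$ numbers~$p_j$.
The same formula gives $d\leq p_1/p_0\leq2d$ and $p_2/p_1\geq d/2$. Hence
$1/(2d)\leq\epsilon\leq1/d+d\cdot2/d^2$.
\end{proof}

\section{The upper bound}

In this section we prove Theorem~\ref{thm:upper}. The material up to
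Equation~(\ref{eq:root}) applies to any rooted tree. For a real function $f$
of a uniformly random colouring~$x$, let
$$\D_v(f)=\frac12\,\E\sum_{c}\big(f(x)-f(x^{v,c})\big)^2,\qquad
\D(f)=\sum_v\D_v(f),$$
where the first sum is over the moves at~$v$. The Dirichlet form of the chain
is $\D/(nq)$. The chain is reversible and holds with probability at least
$1/q$, so the following standard bounds apply. The first is
from~\cite[Section~3]{DS} and the second is from~\cite[Chapters 12 and~13]{LP}.

\begin{proposition}\label{prop:standard}
If $L\geq1$ and $\Ent(f^2)\leq L\,\D(f)$ for all $f$, then
$\tau\leq C_*Ln\log n$. For every non-constant~$f$, we have
$\tau\geq nq\Var(f)/\D(f)-1$.\qed
\end{proposition}

A tree is \emph{planted} if one colour is forbidden at its root. This is the
situation of $T_v$ once the colours outside it are fixed. We use the same
notation for planted trees as for ordinary ones. Moves connect the colourings
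of a planted tree, by induction: to change the root from $a$ to~$c$, first
give all its children a third colour.

For a subtree $S$ containing the root, $x(S)$ is a uniform colouring of~$S$.
Define a function of it by $f_S=\E[f^2\mid x(S)]^{1/2}$. Let $S(v)$ be $T$
with the proper descendants of $v$ deleted, and let
$$N_v(f)=\D_v(f_{S(v)}),$$
computed in the tree $S(v)$. If $S\subseteq S'$ and $u\in S$ has the same
neighbours in both trees, then
\begin{equation}\label{eq:mono}
\D_u(f_S)\leq\D_u(f_{S'}).
\end{equation}
This is the triangle inequality in $L^2$, since the conditional law of
$x(S'\setminus S)$ given $x(S)$ does not depend on $x(u)$.

\begin{lemma}\label{lem:N}
(i) $\Ent(f^2)\leq C_*\sum_vN_v(f)$.

(ii) Let $B$ consist of the vertices of $T_v$ within distance $m$ of~$v$,
regarded as a planted tree unless $v$ is the root of~$T$. Suppose that
$a_u\geq0$ and that $N_v(g)\leq\sum_{u\in B}a_u\D_u(g)$ for every function $g$
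on the colourings of~$B$. Then, in~$T$,
$$N_v(f)\leq\sum_{u\textrm{ a leaf of }B}a_uN_u(f)+
\sum_{u\textrm{ internal in }B}a_u\D_u(f).$$
\end{lemma}

\begin{proof}
(i) List the vertices as $v_1,\ldots,v_n$ with parents before children, and
let $S_i=\{v_1,\ldots,v_i\}$. By the chain rule,
$\Ent(f^2)=\sum_i\E\,\Ent(f_{S_i}^2\mid x(S_{i-1}))$. The logarithmic Sobolev
inequality for a uniform distribution on at most $q$ points bounds the $i$th
term by $C_*\D_{v_i}(f_{S_i})$. Now use~(\ref{eq:mono}).

(ii) Fix the colours outside $T_v$, apply the hypothesis to
$g=f_{S(v)\cup B}$, and average. Then apply~(\ref{eq:mono}), with $S'=S(u)$
for a leaf $u$ of~$B$ and with $S'=T$ otherwise, noting that
$\D_u(|f|)\leq\D_u(f)$.
\end{proof}

In the tree $B$, let $\|g\|_a$ be the $L^2$ norm of $g$ given $x(v)=a$. It
differs from $|\E g|$ by at most $\|g-\E g\|_a$, so
\begin{equation}\label{eq:NVar}
N_v(g)\leq q\Var(g).
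\end{equation}
Taking $m=1$ and using connectivity, we see that a root $v$ with at most $b$
children satisfies
\begin{equation}\label{eq:root}
N_v(f)\leq C_*\Big(\D_v(f)+\sum_{u\textrm{ a child of }v}N_u(f)\Big).
\end{equation}

Now assume (\ref{eq:assumption}). Call a function \emph{invariant} if no move
at an internal vertex changes it. Let
$\rho=\Lambda(\epsilon+84d\lambda)/\lambda$. The main step is the following
lemma.

\begin{lemma}\label{lem:flow}
Every invariant function $f$ on a planted complete $b$-ary tree of height~$m$
satisfies $\Var(f)\leq C_*\rho^m\D(f)$.
\end{lemma}

We first deduce Theorem~\ref{thm:upper}. Let $g$ be any function on the
planted tree of height~$m$, and let $\bar g$ be its orthogonal projection onto
the invariant functions. In a finite-dimensional space,
$\E(g-\bar g)^2\leq C_m\sum_{u\textrm{ internal}}\D_u(g)$, where $C_m$ denotes
a constant depending on $m$, $q$ and~$b$. Lemma~\ref{lem:flow} for $\bar g$,
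together with~(\ref{eq:NVar}), gives at the root~$v$
$$N_v(g)\leq C_*\rho^m\sum_{u\textrm{ a leaf}}\D_u(g)
+C_m\sum_{u\textrm{ internal}}\D_u(g).$$
Let $\rho'=(1+\delta)\rho$, and fix $m=m(q,b)$ so that the first coefficient
is at most $\frac12\rho'^{\,m}$. Apply Lemma~\ref{lem:N}(ii) at each non-root
vertex of $T$ of height at least~$m$. A vertex $v$ of smaller height has
$N_v(f)\leq C_*\sum_{u\in T_v}\D_u(f)$, by~(\ref{eq:NVar}) and connectivity.
Multiplying by $\rho'^{\,-h(v)}$ and summing over non-root vertices,
$$\sum_v\rho'^{\,-h(v)}N_v(f)\leq\frac12\sum_v\rho'^{\,-h(v)}N_v(f)+C_*\D(f).$$
With (\ref{eq:root}) and Lemma~\ref{lem:N}(i), this gives
$\Ent(f^2)\leq C_*\rho'^{\,H}\D(f)$. Hence
$\tau\leq C_*n^{\log_b(b\rho')}\log n$. By Lemmas~\ref{lem:Lambda}
and~\ref{lem:bin}, $b\rho\leq\theta\Lambda(\epsilon)(1+168d^2\lambda)$. Since
$d^2\lambda\leq\delta$, Theorem~\ref{thm:upper} follows.

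\subsection*{Proof of Lemma~\ref{lem:flow}}

For a complete tree of height $h\geq1$, let $\mu_a$ be the uniform
distribution on the colourings with root colour~$a$. Let $\calE_a(f)$ be the
sum of $\D_\ell(f)$ over the leaves~$\ell$, computed under~$\mu_a$. We write
$\mu f$ for the integral of $f$ against a signed measure~$\mu$. We treat flows
in dual form, as linear functionals whose squares are bounded by multiples
of~$\calE_a$.

\subsubsection*{Defining the flows}

For colours $a\neq c$ and $z\in[0,1]$, we define a distribution
$\sigma^z_{ac}$ on colourings in which the root has colour~$a$ and none of its
children has colour~$c$. It describes the place at which the flow recolours
the root when the weights satisfy $s/(s+t)=z$.

At height~$1$ it is uniform. At a greater height, choose a child $w$ and a
colour $c'\notin\{a,c\}$ uniformly at random. Colour $T_w$ according to
$$(1-z)\,\sigma_{c'c}^{1/(1+z)}+z\,\sigma_{c'a}^{1/(2-z)}.$$
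Colour the subtrees of the other children independently and uniformly, subject
to their roots avoiding $a$ and~$c$. This rule is unchanged on replacing
$(a,c,z)$ by $(c,a,1-z)$. So recolouring the root turns $\sigma^z_{ac}$ into
$\sigma^{1-z}_{ca}$. If $f$ is unchanged by that move, then
\begin{equation}\label{eq:glue}
(\mu_a-\mu_c)f=(\mu_a-\sigma^z_{ac})f-(\mu_c-\sigma^{1-z}_{ca})f.
\end{equation}

Say that a bounded function $A:[0,1]\to(0,\infty)$ is \emph{valid at
height~$h$} if
$$\Big(\sum_{c\neq a}u_c\,(\mu_a-\sigma_{ac}^{z_c})f\Big)^2
\leq\calE_a(f)\sum_{c\neq a}u_c^2A(z_c)$$
for every colour $a$, all real $u_c$, all $z_c\in[0,1]$, and every $f$ that is
unchanged by moves at internal vertices other than the root. Define
$$(\calK A)(z)=A\Big(\frac z{1+z}\Big)+z^2A\Big(\frac1{1+z}\Big)
+z^2A\Big(\frac1{2-z}\Big).$$
We will show that if $A$ is valid at height $h$ and $M=\sup A$, then
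\begin{equation}\label{eq:step}
\lambda^{-1}\big(\calK A+2\epsilon A(\tfrac12)+21d\lambda M\big)
\mbox{ is valid at height $h+1$.}
\end{equation}

\subsubsection*{Analysis of the flows}

Consider height $h+1$ and root colour~$a$. For a child~$w$, let $f^w$ be $f$
viewed as a function of the colouring of~$T_w$, with the other subtrees
coloured at random. It is an invariant function on a planted tree, and
\begin{equation}\label{eq:F}
\calE_a(f)=\sum_w\E\,\calF(f^w),\qquad\mbox{where }
\calF=\frac1k\sum_{c\neq a}\calE_c.
\end{equation}
By connectivity, $\calF^{1/2}$ is a Euclidean norm on invariant functions
modulo constants. Let $\|\cdot\|$ be the dual norm.

Fix $c\neq a$, write $z=z_c$, and define functionals on the planted tree by
\begin{align*}
L_c&=\frac1{k-1}\sum_{c'\neq a,c}(\mu_c-\mu_{c'}),\\
L'_c&=\frac1{k-1}\sum_{c'\neq a,c}
\Big((1-z)\big(\mu_{c'}-\sigma_{c'c}^{1/(1+z)}\big)
+z\big(\mu_{c'}-\sigma_{c'a}^{1/(2-z)}\big)\Big).
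\end{align*}
Let $X_c$ be the number of children other than $w$ that have colour~$c$, so
$\Pr(X_c=j)=p_j$. Let $\bar p_j=\Pr(\mathrm{Bin}(b,1/k)>j)$. Let $f_j$ be the
mean of $f$ given that exactly $j$ of the $b$ children have colour~$c$. Then
$\mu_af-f_0=\sum_{j=0}^{b-1}\bar p_j(f_{j+1}-f_j)$, and
$$f_{j+1}-f_j=\frac1b\sum_w\E[L_cf^w\mid X_c=j],\qquad
f_0-\sigma^z_{ac}f=\frac1b\sum_w\E[L'_cf^w\mid X_c=0].$$
Consequently
$$(\mu_a-\sigma^z_{ac})f=\frac1b\sum_w\E[J_cf^w],\qquad\mbox{where }
J_c=\frac{\bar p_{X_c}}{p_{X_c}}L_c+\frac{\one[X_c=0]}{p_0}L'_c.$$
By Cauchy--Schwarz and~(\ref{eq:F}), the square that we have to bound is at
most $\calE_a(f)\cdot b^{-1}\E\|\sum_cu_cJ_c\|^2$. We will use the facts that
$\sum_j\bar p_j=d$ and that $\bar p_j/p_j$ decreases with~$j$. The second fact
follows from the beta integral
$$\frac{\bar p_j}{p_j}=b\int_0^{1/k}(ky)^j
\Big(\frac{1-y}{1-1/k}\Big)^{b-1-j}\,dy.$$

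{\bf Diagonal terms:\quad} Split each $\mu_c-\mu_{c'}$ using~(\ref{eq:glue})
with parameter~$\frac12$. Apply the validity of $A$ for each colour of~$w$,
and then Cauchy--Schwarz over these colours. This gives the first of the
following bounds, and the second is obtained in the same way:
$$\|L_c\|^2\leq\frac k{k-1}\,2A(\tfrac12)\leq4M,\qquad\|L'_c\|^2\leq2M.$$
When $X_c=0$, split with parameter $z/(1+z)$ instead. Since
$\bar p_0=1-\theta^{-1}$, the functional $\bar p_0L_c+L'_c$ is the average
over $c'$ of
$$\bar p_0\big(\mu_c-\sigma_{cc'}^{z/(1+z)}\big)
+(\theta^{-1}-z)\big(\mu_{c'}-\sigma_{c'c}^{1/(1+z)}\big)
+z\big(\mu_{c'}-\sigma_{c'a}^{1/(2-z)}\big).$$
So its squared norm is at most $\frac k{k-1}((\calK A)(z)+\theta^{-2}M)$. By
Lemma~\ref{lem:bin}, $\bar p_j/p_j\leq b$ for $j\geq\lfloor d\rfloor$. Hence
$\sum_{j\geq1}p_0\bar p_j^{\,2}/p_j\leq\epsilon+bp_0d\leq\epsilon+2d\lambda$.
Using~(\ref{eq:p0}) and $\theta^{-2}\leq d\lambda$, we obtain
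$$b^{-1}\E\|J_c\|^2\leq\lambda^{-1}
\big((\calK A)(z_c)+2\epsilon A(\tfrac12)+5d\lambda M\big).$$

{\bf Off-diagonal terms:\quad} We have $\|J_c\|\leq2\sqrt M\,\phi(X_c)$, where
$\phi(j)=(\bar p_j+\one[j=0])/p_j$ is decreasing and $\E\phi(X_c)=d+1$. For
$c'\neq c$, the law of $X_{c'}$ given $X_c=j$ decreases stochastically
with~$j$. So $\phi(X_c)$ and $\phi(X_{c'})$ are negatively correlated, and
$\E\|J_c\|\|J_{c'}\|\leq16Md^2$. These terms therefore contribute at most
$b^{-1}\cdot16Md^2k\sum_cu_c^2=16dM\sum_cu_c^2$. This proves~(\ref{eq:step}).

{\bf Solving the recurrence:\quad} Differentiating~(\ref{eq:R}) shows, by
induction, that
$$(\calK^j1)\Big(\frac s{s+t}\Big)=-s^2\,\frac{\partial R_j}{\partial s}(s,t).$$
By symmetry and homogeneity, $(\calK^j1)(\frac12)=Z_j/2$. The right-hand side
is a sum of terms $ms^2/(ms+m't)^2$, so the continuous function $\calK^j1$ is
largest at~$1$. Since $(\calK^{j+1}1)(1)=Z_j+(\calK^j1)(1)$,
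Lemma~\ref{lem:Lambda} gives
$\calK^j1\leq1+Z_0+\cdots+Z_{j-1}\leq4Z_j$.

Let $\eta=\epsilon+84d\lambda$ and
$A=\eta\sum_j\Lambda(\eta)^{-j-1}\calK^j1$. Then
$$2A(\tfrac12)=1,\qquad \eta/\Lambda(\eta)\leq A\leq4,\qquad
\calK A+\eta=\Lambda(\eta)A.$$
So the function in~(\ref{eq:step}) is at most $\rho A$. A sufficiently large
multiple of $A$ is valid at height~$1$. Hence $C_*\rho^hA$ is valid at every
height~$h\geq1$.

By~(\ref{eq:glue}), an invariant $f$ on a planted tree of height~$h$ with
root~$v$ therefore satisfies $\Var(\E[f\mid x(v)])\leq C_*\rho^h\D(f)$. This
also holds trivially for $h=0$. Now reveal the colours of the tree of
height~$m$ one at a time, parents first. Apply the last bound to $T_v$ with
the outside colours fixed, and use Jensen's inequality. The martingale
increment at $v$ then has second moment at most
$C_*\rho^{h(v)}\sum_{\ell\in T_v}\D_\ell(f)$. Summing over $v$ gives
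$\Var(f)\leq C_*(1+\rho+\cdots+\rho^m)\D(f)$. Since $\rho\geq2$, this proves
Lemma~\ref{lem:flow}.

\section{The lower bound}

Assume~(\ref{eq:assumption}). We construct an invariant function that is a
smoothed version of the indicator, used in~\cite{GJK}, that the root is forced
to a given colour.

Let $J$ be the least integer with $p_J\geq\lambda^{-1/3}p_0$. By
Lemma~\ref{lem:bin} and~(\ref{eq:p0}), $2\leq J\leq d$. Put
$$\epsilon'=\sum_{j=1}^{J-1}\frac{p_0}{p_j},\qquad\Lambda'=\Lambda(\epsilon').$$
Then $1/(2d)\leq\epsilon'\leq\epsilon\leq\epsilon'+d\lambda^{1/3}$, so
Lemma~\ref{lem:Lambda} gives
\begin{equation}\label{eq:Lprime}
\Lambda'\geq(1-\delta)\Lambda(\epsilon)\qquad\mbox{and}\qquad
4/3\leq\Lambda'\leq8/5.
\end{equation}
The function $R=\epsilon'\sum_j\Lambda'^{\,-j-1}R_j$ satisfies $R(1,1)=1$ and
$$\Lambda'R(s,t)=\frac{\epsilon'}s+R(s,s+t)+R(t,s+t)+\frac{\epsilon'}t.$$
Let $\omega_0,\omega_1,\omega_2,\omega_3$ be the four terms on the right,
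divided by their sum. They depend on $(s,t)$, and exchanging $s$ and $t$
reverses their order. Let $\bar\omega=\omega_2+\omega_3$ and $G=1/R$.
Monotonicity and homogeneity of $R$ give
$\min(s,t)\leq G(s,t)\leq\max(s,t)$ and $\omega_1,\omega_2\leq1/\Lambda'$.
Since $\omega_1+\omega_2\leq1$, it follows from~(\ref{eq:Lprime}) that
\begin{equation}\label{eq:contract}
\omega_1^2+\omega_2^2\leq\Lambda'^{\,-2}+(1-1/\Lambda')^2\leq0.85/\Lambda'.
\end{equation}

For each vertex $v$, colours $a\neq r$ and weights $s,t>0$, we define functions
$\psi_v^a$ and $y_v^{a|r}(s,t)$ of the colouring of~$T_v$. Both approximate
$\one[x(v)=a]$. The first is non-zero only if $x(v)=a$. The second varies
gradually while $v$ passes between $a$ and a colour other than~$r$.

At a leaf, both functions equal $\one[x(v)=a]$. At an internal vertex~$v$, let
$w$ range over the children. Put $\Psi_c=\max_w\psi_w^c$, let $Y_j^{c|a}$ be
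the $j$th largest of the numbers $y_w^{c|a}(1,1)$, and put
\begin{align*}
B^{c|a}_{s,t}&=\omega_0\sum_{j=1}^{J-1}\frac{p_0}{\epsilon'p_j}\,Y^{c|a}_{j+1}
+\omega_1\max_wy_w^{c|a}(s,s+t),\\
\psi_v^a&=\prod_{c\neq a}\Psi_c\,Y_2^{c|a}.
\end{align*}
Thus $B^{c|a}_{s,t}$ lies in $[0,1-\bar\omega]$. The quantity $B^{c|a}_{t,s}$
has coefficients $\omega_3$ and $\omega_2$, and lies in $[0,\bar\omega]$. Let
$U$ be a random set that contains each colour $c$ independently with
probability $1-\Psi_c$. Define $y_v^{a|r}(s,t)$ to be the expectation over $U$
of
$$\begin{cases}
\prod_{c\neq a,r}\big(\bar\omega+B^{c|a}_{s,t}\big)&\mbox{if $U=\{a\}$,}\\[2pt]
\bar\omega+B^{c|a}_{s,t}-B^{a|c}_{t,s}&\mbox{if $U=\{a,c\}$ with $c\neq a,r$,}\\[2pt]
\bar\omega-B^{a|c}_{t,s}&\mbox{if $U=\{c\}$ with $c\neq a,r$,}\\[2pt]
\one[x(v)=a]&\mbox{if $U=\{a,r\}$,}\\[2pt]
0&\mbox{otherwise.}
\end{cases}$$

Some terminology will describe when these functions take their typical values.
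A vertex is \emph{calm} if no colour is open at it. No colour is open at a
leaf. At an internal vertex~$v$, a colour $c\neq x(v)$ is \emph{open} if fewer
than $J$ calm children have colour~$c$.

\begin{observation}\label{obs:y}
All the functions take values in $[0,1]$ and have the following properties.
\begin{enumerate}
\item[(i)] If $x(v)\neq a$ then $\psi^a_v=0$. If $x(v)=r$ then $y_v^{a|r}=0$.
\item[(ii)] If $v$ is calm then $\psi_v^a=y_v^{a|r}=\one[x(v)=a]$. If
$a\neq x(v)$ is not open at $v$ then $y_v^{a|r}=0$.
\item[(iii)] A move at an internal vertex of $T_v$ does not change $\psi_v^a$.
Nor does it change $y_v^{a|r}$, unless it moves $v$ itself between $a$ and~$r$.
\end{enumerate}
\end{observation}

\begin{proof}
Use induction on the height. The range of values is clear. No child has colour
$x(v)$, so $\Psi_{x(v)}=0$ and $U$ always contains $x(v)$. This gives~(i).

If $c\neq x(v)$ is not open, then $\Psi_c=1$, the $J$ largest of the numbers
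$y_w^{c|\cdot}$ equal~$1$, and each $B^{c|\cdot}$ is at the top of its range.
This gives~(ii).

For~(iii), a move at $v$ can affect only the case $U=\{a,r\}$. That case has
positive probability only if $x(v)\in\{a,r\}$ both before and after the move.
A move at an internal vertex below $v$ changes no~$\Psi_c$. It also preserves
every $y_w^{c|c'}$ with $x(v)\in\{c,c'\}$, because $w$ cannot take
colour~$x(v)$. Since $\Psi_{x(v)}=0$, these are the only $y_w^{c|c'}$ that
enter the definitions with non-zero weight.
\end{proof}

Let $\eta=4d\lambda^{-1/3}p_0$. By~(\ref{eq:p0}),
\begin{equation}\label{eq:eta}
b\eta\leq8d\lambda^{2/3}\leq8\delta\qquad\mbox{and}\qquad
b^2\eta^2\leq64\lambda\delta/d.
\end{equation}

\begin{lemma}\label{lem:open}
Fix an internal vertex $v$, its colour, another colour $c$, and $b-2$ of its
children. With probability at least $1-\eta$, at least $J$ of these children
are calm and have colour~$c$. In particular, $c$ is open with probability at
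most~$\eta$.
\end{lemma}

\begin{proof}
By induction, a child fails to be calm with some probability $u\leq k\eta$. By
symmetry, this event is independent of its colour. So the number in question
has distribution $\mathrm{Bin}(b-2,(1-u)/k)$. It equals $j$ with probability
at most
$$p_j\cdot\frac k{k-1}\Big(1+\frac u{k-1}\Big)^b\leq2e^{2b\eta}p_j\leq4p_j.$$
Now sum over $j<J$, using $p_j<\lambda^{-1/3}p_0$ and $J\leq d$.
\end{proof}

We measure the functions at the root of a tree of height $h\geq1$ by the
following quantities, in which $a$, $c$ and $r$ are distinct colours:
\begin{align*}
\sa_h(s,t)&=\frac{\calE_a(y^{a|r}(s,t))}{k-1},&
\sfb_h(s,t)&=\calE_c(y^{a|r}(s,t)),\\
\sg_h&=\frac{\calE_a(\psi^a)}k,&
\sfc_h&=\sup_{s,t,s',t'}\big|\calE_c\big(y^{a|r}(s,t),y^{r|a}(s',t')\big)\big|.
\end{align*}
Here $\calE_c(\cdot,\cdot)$ is the bilinear form of~$\calE_c$. By symmetry, the
choice of colours is immaterial. Let $S_h=s\,\sa_h+t\,\sfb_h$ and
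$M_h=\sg_h+\sup(\sa_h+\sfb_h)$.

\begin{lemma}\label{lem:rec}
There is an absolute constant $C_1$ such that, with
$\Delta_h=C_1\delta M_h/d$,
\begin{align*}
\lambda^{-1}\sa_{h+1}(s,t)&\leq\frac{\omega_0^2}{\epsilon'}S_h(1,1)
+\omega_1^2(\sa_h+\sfb_h)(s,s+t)+\omega_2^2\sfb_h(t,s+t)+\sfc_h+\Delta_h,\\
\lambda^{-1}\sfb_{h+1}(s,t)&\leq\frac{\omega_3^2}{\epsilon'}S_h(1,1)
+\omega_2^2(\sa_h+\sfb_h)(t,s+t)+\omega_1^2\sfb_h(s,s+t)+\sfc_h+\Delta_h,\\
\lambda^{-1}\sg_{h+1}&\leq2dS_h(1,1)+\Delta_h,\\
\lambda^{-1}\sfc_{h+1}&\leq\Delta_h.
\end{align*}
\end{lemma}

\begin{proof}
Let $v$ have height $h+1$ and colour~$a$. The four quantities concern the
functions $y_v^{a|r}$, $\psi_v^a$ and $y_v^{c|r}$ with $c,r\neq a$. We
use~(\ref{eq:F}), so fix a child $w$ and the colourings of the other subtrees.
For $c\neq a$, Observation~\ref{obs:y}(i) gives
\begin{equation}\label{eq:child}
\begin{aligned}
\calF(y_w^{c|a})&=\tfrac{k-1}k(\sa_h+\sfb_h),&\qquad
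\calF(y_w^{a|c})&=\tfrac{k-1}k\sfb_h,\\
\calF(\psi_w^c)&=\sg_h,&
\big|\calF(y_w^{c|a},y_w^{a|c})\big|&\leq\tfrac{k-1}k\sfc_h.
\end{aligned}
\end{equation}

Let $W$ be the set of colours $c\neq a$ carried by fewer than $J$ calm children
other than~$w$. By Observation~\ref{obs:y}(ii), $y_v^{c|r}$ vanishes
identically on the colourings of $T_w$ unless $c\in W$. Each of our functions
at $v$ depends on $T_w$ only through $\psi_w^c$, $y_w^{c|a}$ and $y_w^{a|c}$
for $c\in W$, with at most two choices of weights for each~$y$. It is
$1$-Lipschitz in each of these arguments, of which there are at most $5|W|$.
So its value under $\calF$ is at most $25|W|^2M_h$. In particular,
$W=\emptyset$ contributes nothing.

{\bf Case 1:\quad} Suppose $|W|\geq2$. The numbers of calm children of the
various colours are multinomial. Mallows' inequality~\cite{Mallows} says that
multinomial counts satisfy $\Pr(\bigcap_i\{n_i\leq m_i\})\leq\prod_i\Pr(n_i\leq m_i)$.
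So, by Lemma~\ref{lem:open}, $W$ contains a given set of $i$ colours with
probability at most~$\eta^i$. For $i\geq2$ we have
$i^3\leq4i(i-1)+i(i-1)(i-2)$, so
$$\E\big[|W|^3;\,|W|\geq2\big]\leq4k^2\eta^2+k^3\eta^3\leq5k^2\eta^2.$$
By symmetry, $\E[|W|^2;\,|W|\geq2,\ c\in W]\leq5k\eta^2$ for each~$c$. Sum over
the $b$ choices of~$w$, and recall the denominators in $\sa$ and~$\sg$. This
case contributes at most $Cbk\eta^2M_h$ to each of the four quantities. It is
the only case that contributes to $\sfc_{h+1}$, since $y_v^{c|r}$ and
$y_v^{r|c}$ can both vary only if $c,r\in W$.

{\bf Case 2:\quad} Suppose $W=\{c\}$, and some child $w'\neq w$ has $a$ or $c$
open, or has colour $c$ and is not calm. A given $w'$ has this property with
probability at most~$3\eta$. Applying Lemma~\ref{lem:open} to the other $b-2$
children, we see that this case has probability at most $3b\eta^2$ for
each~$c$. It contributes at most $Cb^2\eta^2M_h$ to each quantity.
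By~(\ref{eq:eta}), Cases 1 and~2 together contribute at most $\lambda\Delta_h$
if $C_1$ is large enough.

{\bf Case 3:\quad} Otherwise $W=\{c\}$, and every child $w'\neq w$ has
$\psi^c_{w'}=y_{w'}^{c|a}=\one[x(w')=c]$ and $y_{w'}^{a|c}=0$. Let $j<J$ be
the number of these children that have colour~$c$. A given pair $(c,j)$ occurs
with probability at most~$p_j$. The function $y_v^{a|c}$ equals~$1$, so only
the $k-1$ colours $c\neq r$ contribute to $\calE_a(y_v^{a|r})$.

If $j\geq1$ then $U=\{a\}$. Up to additive constants, for $r\neq a,c$,
$$y_v^{a|r}=\frac{\omega_0p_0}{\epsilon'p_j}\,y_w^{c|a}(1,1),\qquad
y_v^{c|r}=-\frac{\omega_3p_0}{\epsilon'p_j}\,y_w^{c|a}(1,1).$$
Also $\psi_v^a=y_w^{c|a}(1,1)$ if $j=1$, and $\psi_v^a=1$ if $j\geq2$.
Use~(\ref{eq:child}), multiply by $bp_j$ and sum over~$j$. Since
$\frac{k-1}kbp_0=\lambda$ and $p_1\leq2dp_0$, we get the three terms that
involve $S_h(1,1)$.

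If $j=0$ then $\psi_v^a=0$ and $\Psi_c=\psi_w^c$. By
Observation~\ref{obs:y}(i), $\psi_w^cy_w^{a|c}=0$. So, for $r\neq a,c$,
\begin{align*}
y_v^{a|r}&=\bar\omega+\omega_1y_w^{c|a}(s,s+t)-\omega_2y_w^{a|c}(t,s+t),\\
y_v^{c|r}&=\bar\omega+\omega_1y_w^{a|c}(s,s+t)-\omega_2y_w^{c|a}(t,s+t).
\end{align*}
Now (\ref{eq:child}) and $2\omega_1\omega_2\leq1$ give the remaining terms.
\end{proof}

\begin{lemma}\label{lem:energy}
$\sg_h\leq C_*\big((1+C\delta)\lambda/\Lambda'\big)^h$.
\end{lemma}

\begin{proof}
Let $C_2=400C_1$ and $C_3=30C_2$, and take $\delta_0\leq1/(2C_3)$. Let
$E_{h+1}=(1+2C_3\delta)\lambda E_h/\Lambda'$. We prove by induction that
$$\sa_h+\sfb_h\leq100dE_h,\quad\sg_h\leq100dE_h,\quad\sfc_h\leq C_2\delta E_h,
\quad S_h\leq E_h\big(G+C_3\delta(s+t)\big).$$
At height~$1$ these hold for a large enough $E_1=E_1(q,b)$, since the functions
take values in $[0,1]$.

Suppose they hold at height~$h$. Then $\Delta_h\leq C_2\delta E_h/2$. Also
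$S_h\leq2\max(s,t)E_h$, so $S_h(1,1)$, $\sfb_h(s,s+t)$ and $\sfb_h(t,s+t)$ are
all at most~$2E_h$. The bounds on $\sg_{h+1}$ and $\sfc_{h+1}$ now follow from
Lemma~\ref{lem:rec} and $\Lambda'\leq2$. Adding the first two inequalities of
that lemma, and using~(\ref{eq:contract}) and $1/\epsilon'\leq2d$, we get
$$\sa_{h+1}+\sfb_{h+1}\leq\lambda E_h(7d+85d/\Lambda')\leq100dE_{h+1}.$$

Adding them with weights $s$ and $t$ instead, we get
$S_{h+1}\leq\lambda\big(\mathcal LS_h+2C_2\delta(s+t)E_h\big)$, where
$$(\mathcal LS)(s,t)=\frac{s\omega_0^2+t\omega_3^2}{\epsilon'}S(1,1)
+\omega_1^2S(s,s+t)+\omega_2^2S(t,s+t).$$
The definition of the $\omega_i$ gives
$\mathcal LG=\sum_i\omega_i/(\Lambda'R)=G/\Lambda'$. Since $s\leq G(s,s+t)$
and $t\leq G(t,s+t)$, the image of the function $s+t$ under $\mathcal L$ is at
most
$$2\mathcal LG+(\omega_1^2+\omega_2^2)(s+t)\leq\big(2G+0.85(s+t)\big)/\Lambda'.$$
Therefore
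$$S_{h+1}\leq\frac{\lambda E_h}{\Lambda'}
\Big((1+2C_3\delta)G+(0.85C_3+4C_2)\delta(s+t)\Big),$$
which completes the induction.
\end{proof}

To prove Theorem~\ref{thm:lower}, let $f$ be the function $\psi^0$ at the root
of~$T$. It is invariant by Observation~\ref{obs:y}(iii), so
$\D(f)=\calE_0(f)/q\leq\sg_H$. It equals~$0$ with probability at least~$1/2$.
By Lemma~\ref{lem:open}, it equals~$1$ with probability at least
$(1-k\eta)/q\geq1/(2q)$. So $\Var(f)\geq1/(4q)$, and
Proposition~\ref{prop:standard} gives $\tau\geq n/(4\sg_H)-1$. By
Lemma~\ref{lem:energy},
$$\tau=\Omega\Big(\big(\theta\Lambda'/(1+C\delta)\big)^H\Big).$$
The theorem follows from~(\ref{eq:Lprime}) and $b^H\geq n/2$.

\section{Arbitrary trees}

In this section we prove Theorem~\ref{thm:all}, so (\ref{eq:assumption}) is no
longer assumed. Let $\kappa=1/(q-2)$ and $\beta=\alpha^*-1\geq0$. We need three
lemmas about a star with centre $v$ and leaves $1,\ldots,m$, where $m\leq b$.
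Given positive weights $r_1,\ldots,r_m$, let
$$\Phi=\frac6k\Big(\max_ir_i+
\sum_{\emptyset\neq S\subseteq\{1,\ldots,m\}}
\frac{\kappa^{|S|}}{\sum_{i\in S}1/r_i}\Big),$$
with $\Phi=0$ if $m=0$.

\begin{lemma}\label{lem:star}
Restrict the centre of the star to any non-empty set of colours. Then every
function $g$ satisfies
$N_v(g)\leq\Phi\sum_i\D_i(g)/r_i+3\theta\,\D_v(g)$.
\end{lemma}

\begin{proof}
If $A$ is the set of colours, then
$N_v(g)=|A|^{-1}\sum_{\{a,c\}\subseteq A}(\|g\|_a-\|g\|_c)^2$. Let
$\|g\|_{ac}$ be the $L^2$ norm of $g$ given that the centre has colour~$a$ and
no leaf has colour~$c$. Each summand is at most
$$3(\|g\|_a-\|g\|_{ac})^2+3(\|g\|_{ac}-\|g\|_{ca})^2+3(\|g\|_{ca}-\|g\|_c)^2.$$
The leaves avoid $c$ with probability at least $1/\theta$. So, by the triangle
inequality, the middle terms contribute at most $3\theta\,\D_v(g)$.

For the other terms, fix the centre colour $a$ and a colour $c\neq a$. Colour
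the leaves uniformly avoiding $a$ and~$c$, and call the result~$x'$. Change
each leaf to $c$ independently with probability $1/k$. The result $x$ is
uniform given the centre colour. Conditional on~$x'$, expand $g(x)$ in the
orthonormal product basis for these $m$ independent choices, with coefficients
$\hat g(S)$. The basis function indexed by $S$ equals $\kappa^{|S|/2}$ when no
leaf is changed. So, by Cauchy--Schwarz,
\begin{align*}
\E\big[(g(x)-g(x'))^2\mid x'\big]
&=\sum_{S\neq\emptyset}\hat g(S)^2
+\Big(\sum_{S\neq\emptyset}\kappa^{|S|/2}\hat g(S)\Big)^2\\
&\leq\frac{k\Phi}6\sum_i\frac1{r_i}\sum_{S\ni i}\hat g(S)^2.
\end{align*}
The mean of the left-hand side is at least $(\|g\|_a-\|g\|_{ac})^2$. The mean
of the last sum is $k^{-2}\sum_{c'\neq a,c}\E(g(x^{i,c})-g(x^{i,c'}))^2$.
Summed over $c\neq a$, this is $2/k$ times $\D_i(g)$ computed with centre
colour~$a$. Averaging over $a\in A$ gives the lemma.
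\end{proof}

\begin{lemma}\label{lem:weights}
For every $\zeta>0$ there is a $K$ for which the following holds, for all $q$
and~$b$. Let $r_i=z_i^\beta$, where $z_i>0$ and $\sum_iz_i\leq1$. If $q\geq20$
then $\Phi\leq1/2$. If $q<20$ then $\beta\geq1$, and $\Phi\leq\zeta$ provided
that every $z_i\leq1/2$.
\end{lemma}

\begin{proof}
Assume $r_1\geq\cdots\geq r_m$. The sets $S$ with largest element $j$
contribute $\kappa(1+\kappa)^{j-1}\E[1/\Gamma]$ to the sum defining~$\Phi$.
Here $\Gamma=1/r_j+\sum_{i<j}\xi_i/r_i$, and the $\xi_i$ are independent
Bernoulli variables with mean $1/k$. Setting one $\xi_i$ to~$1$ at most
doubles~$\Gamma$, so $\E[\xi_i/\Gamma]\geq\E[1/\Gamma]/(2k)$. Hence
$$1=\E[\Gamma/\Gamma]\geq\frac{\E[1/\Gamma]}{2k}\sum_{i\leq j}z_i^{-\beta}
\geq\frac{\E[1/\Gamma]}{2k}\,j^{1+\beta},$$
the last step by convexity. Treating $j=1$ separately, we get
$$\Phi\leq6\kappa r_1+12\Sigma,\qquad\mbox{where }
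\Sigma=\kappa\sum_{j=2}^b(1+\kappa)^jj^{-\alpha^*}.$$

We claim that $\Sigma\to0$ as $K\to\infty$, uniformly in $q$ and~$b$. For
bounded $b$ this is clear, since $\alpha^*\geq\log_bK$. Let $b\geq16$. From
$b^{\alpha^*}\geq K(1+\kappa)^b$ we have
$$(1+\kappa)^jj^{-\alpha^*}\leq K^{-\log_bj}(1+\kappa)^{-(b\log_bj-j)}.$$
For $\sqrt b\leq j\leq b$, concavity gives $b\log_bj-j\geq(b-j)/3$. So these
terms contribute at most $CK^{-1/2}$ to~$\Sigma$. If $\kappa\leq b^{-1/2}$,
the terms with $j<\sqrt b$ contribute at most $eb^{-1/2}\ln b$, since
$\alpha^*\geq1$. Otherwise they contribute at most
$\sqrt b\,(1+b^{-1/2})^{\sqrt b-b\log_b2}$. Both bounds tend to~$0$ as
$b\to\infty$, and the claim follows.

If $q\geq20$ then $6\kappa r_1\leq1/3$. If $q<20$ then
$\alpha^*\geq(\ln K+b/20)/\ln b$. So $\beta\to\infty$ as $K\to\infty$,
uniformly in~$b$, and $r_1\leq2^{-\beta}$ under the proviso.
\end{proof}

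The third lemma handles a child that carries most of the subtree. This is
where three colours differ from four.

\begin{lemma}\label{lem:heavy}
Let $q<20$ and let the star be planted. Compute $\Phi$ from the leaves
$2,\ldots,m$ only, and let
$\calQ=\Phi\sum_{i\geq2}\D_i(g)/r_i+3\theta\,\D_v(g)$. There is an absolute
constant $C_0\geq1$ such that
\begin{align*}
N_v(g)&\leq\tfrac34\D_1(g)+C_0\calQ&&\mbox{if $q\geq4$,}\\
N_v(g)&\leq(1+t)\D_1(g)+2(1+1/t)\calQ&&\mbox{if $q=3$, for every $t>0$.}
\end{align*}
\end{lemma}

\begin{proof}
Let $u(a,c)$ be the $L^2$ norm of $g$ given that $v$ has colour~$a$ and
leaf~$1$ has colour~$c$. This is a function on the colourings of a planted
edge. We have $N_v(u)=N_v(g)$, and $\D_1(u)\leq\D_1(g)$ by~(\ref{eq:mono}).
Lemma~\ref{lem:star}, applied conditionally on the colour of leaf~$1$, gives
$\D_v(u)\leq\calQ$. Let $0$ be the forbidden colour and $A=\{1,\ldots,k\}$.

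Suppose $q\geq4$. To compare centre colours $a$ and~$c$, match $(a,c)$ with
$(c,a)$, and match $(a,c')$ with $(c,c')$ for the other colours~$c'$. The
triangle inequality gives
$$N_v(u)\leq\D_v(u)+V(u),\qquad\mbox{where }
V(u)=k^{-2}\sum_{\{a,c\}\subseteq A}\big(u(a,c)-u(c,a)\big)^2.$$
A function in the kernel of $\D_v$ has the form $u(a,c)=u_c$. For such a
function,
$$\D_1(u)=(k-2)V(u)+\frac{k-1}{k^2}\sum_{c\in A}(u_c-u_0)^2
\geq\Big(k-2+\frac{k-1}k\Big)V(u)\geq\frac53V(u).$$
Projecting a general $u$ onto this kernel gives
$V(u)\leq\frac34\D_1(u)+C\,\D_v(u)$. The constant is absolute because $q<20$.

Suppose $q=3$. Let $u_1,\ldots,u_4$ be $u(1,2),u(1,0),u(2,0),u(2,1)$. Then
$4\D_1(u)=(u_1-u_2)^2+(u_3-u_4)^2$ and $4\D_v(u)=(u_2-u_3)^2$, while
$4N_v(u)\leq(u_1-u_3)^2+(u_2-u_4)^2$. So
$N_v(u)^{1/2}\leq\D_1(u)^{1/2}+(2\D_v(u))^{1/2}$, which implies the claim.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:all}}

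Take $K$ from Lemma~\ref{lem:weights} with $\zeta=1/(4C_0)$. Root $T$ at a
vertex of degree one, so that every vertex has at most $b$ children. Fix a
function $f$ and omit it from the notation. Let $v$ be an internal vertex other
than the root. Let $n_v=|T_v|$, let $n_1\geq\cdots\geq n_m$ be the sizes of the
subtrees of its children, and let $n'=n_2+\cdots+n_m$. We transfer inequalities
from the star at $v$ to $T$ using Lemma~\ref{lem:N}(ii).

If $q\geq20$ or $n_1\leq n_v/2$, use Lemmas~\ref{lem:star}
and~\ref{lem:weights} with $z_i=n_i/n_v$. They give
\begin{equation}\label{eq:balanced}
N_v\leq\frac12\sum_i(n_v/n_i)^\beta N_i+3\theta\,\D_v.
\end{equation}
Otherwise $2n'\leq n_v$, and we take $z_i=n_i/(2n')$ for $i\geq2$. The
inequalities of Lemma~\ref{lem:heavy} then hold in~$T$, with $N_1$ in place
of~$\D_1$ and with
\begin{equation}\label{eq:unbalanced}
\calQ=\zeta\sum_{i\geq2}(2n'/n_i)^\beta N_i+3\theta\,\D_v.
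\end{equation}
At a leaf, $N_v\leq\D_v$.

{\bf Four or more colours:\quad} In every case,
$$n_v^{-\beta}N_v\leq\frac34\sum_in_i^{-\beta}N_i+C_*\D_v.$$
Summing over the non-root vertices gives $\sum_vn_v^{-\beta}N_v\leq C_*\D$. By
(\ref{eq:root}) and Lemma~\ref{lem:N}(i), $\Ent(f^2)\leq C_*n^\beta\D$. Now
apply Proposition~\ref{prop:standard}.

{\bf Three colours:\quad} We show by induction that
$N_v\leq6\theta n_v^\beta\sum_{u\in T_v}\D_u$ for every non-root vertex~$v$.
This is immediate at a leaf and whenever (\ref{eq:balanced}) applies. In the
remaining case let $M=\max\{\frac12(2n')^\beta,1\}$. By~(\ref{eq:unbalanced})
and induction, $2\calQ$ is at most $6\theta M$ times the sum of $\D_u$ over
the vertices of $T_v$ outside the subtree of the first child. Taking
$t=M/n_1^\beta$ in Lemma~\ref{lem:heavy}, we get
$$N_v\leq6\theta(n_1^\beta+M)\sum_{u\in T_v}\D_u.$$
Since $\beta\geq1$, we have $n_1^\beta+1\leq n_v^\beta$. The convex function
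$z^\beta+\frac12(2-2z)^\beta$ is at most~$1$ at both ends of $[\frac12,1]$.
Taking $z=n_1/n_v$ gives $n_1^\beta+\frac12(2n')^\beta\leq n_v^\beta$, which
completes the induction. Summing over $v$ and treating the root as before,
$\Ent(f^2)\leq C_*n^{\beta+1}\D$. Again apply Proposition~\ref{prop:standard}.

{\bf A slow tree for three colours:\quad} Let $b\geq4$. Take two complete
$b$-ary trees of height~$H$ and join their roots by a path with $b^H$ edges.
The maximum degree is $b+1$, and $b^H\leq n\leq5b^H$. As in~\cite{DGJ}, lift a
colouring to an integer-valued \emph{level} function that is congruent to the
colour modulo~$3$ and changes by $\pm1$ along each edge. In a uniform
colouring these changes are independent and unbiased. A move changes the level
of one vertex by~$\pm2$.

Let $f$ be the lowest level of a leaf of the first tree, minus the lowest level
of a leaf of the second. The change of level along the path is an independent
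summand of~$f$, so $\Var(f)\geq b^H$. A move alters $f$ only if it raises the
unique lowest leaf of one of the two trees, or is the reverse of such a move.
So $\D(f)\leq8u_H$, where $u_h$ is the probability that a complete tree of
height $h$ has a unique lowest leaf.

Let $s_h$ be the probability that no leaf of such a tree is $h$ levels below
the root. Then $s_0=0$ and $s_{h+1}=((1+s_h)/2)^b$. By induction,
$s_h\leq e2^{-b}\leq1/b$. If a tree of height $h+1$ has a unique lowest leaf,
then one of its $b$ subtrees has a unique lowest leaf, and the others have no
leaf $h+1$ levels below the root. Therefore
$$u_{h+1}\leq b\,u_h\Big(\frac{1+s_h}2\Big)^{b-1}\leq2eb\,2^{-b}u_h.$$
Since $\theta=2^b$, Proposition~\ref{prop:standard} gives
$\tau\geq\frac38n(\theta/(2e))^H-1$. This completes the proof of
Theorem~\ref{thm:all}.

\end{document}
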